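\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\def\As{{\cal A}}\def\Bs{{\cal B}}\def\Cs{{\cal C}}\def\Fs{{\cal F}}
\def\Hs{{\cal H}}\def\Ks{{\cal K}}\def\Ls{{\cal L}}\def\Ms{{\cal M}}
\def\Ns{{\cal N}}\def\Os{{\cal O}}\def\Ps{{\cal P}}\def\Qs{{\cal Q}}
\def\Rs{{\cal R}}\def\Ts{{\cal T}}\def\Us{{\cal U}}\def\Zs{{\cal Z}}
\def\fA{{\mathfrak A}}\def\fF{{\mathfrak F}}\def\fZ{{\mathfrak Z}}
\def\fg{{\mathfrak g}}
\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}
\def\Ad{{\rm Ad}\,}\def\id{{\rm id}}

\begin{document}
\title{Einstein Causality from Stability and Additivity of the Energy:
The Structure of Quantum Systems in Anti--de Sitter Space}
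\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a quantum system in anti--de Sitter space of dimension
$n\geq4$ whose vacuum is passive for geodesic and uniformly accelerated
observers. No commutation relations are assumed. Suppose that the energy is
additive, in the sense that for short times the evolution is a product of two
unitaries localized in overlapping wedges. It is shown that the system then
(a) contains a strictly local subsystem which carries all of the energy,
(b) arises from a local theory by a generalized Klein transformation, fixed by
an ergodic action of a compact gauge group, and (c) is itself local if and only
if states can be prepared independently in one pair of spacelike separated
wedges. The hypothesis is sharp: additivity of the energy characterizes the
Klein transforms of local theories with the distal split property. The results
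apply equally to conformal theories in Minkowski space of dimension at least
three.
\end{abstract}

\section{Introduction and basic assumptions}\label{intro}

The commutativity of spacelike separated observables is normally a postulate.
Buchholz, Florig and Summers \cite{BFS,BS} discovered that in anti--de Sitter
space (AdS) part of it follows from the Second Law of Thermodynamics: if no
observer can extract work from the vacuum, commutators of observables in
opposite wedges have vanishing vacuum expectation value. Strich \cite{St}
extended this to other space--times. But the commutators themselves need not
vanish, as the scalar Fermi field of \cite{BS,BS07} shows. Buchholz and Summers
obtained a strictly local net in two dimensions and asked whether one exists in
higher dimensions. They also left open whether spacelike separated algebras are
statistically independent. In this paper we identify a physical principle which
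closes the gap between weak and strict locality, and we determine all stable
systems which obey it.

We work in the covering space of AdS$^n$, $n\geq4$. Theories on proper AdS are
included, since they can be lifted. The identity component $G$ of the isometry
group covers SO$_0(2,n-1)$, and its Lie algebra $\fg$ is simple. A wedge $W$ is
the region accessible to a uniformly accelerated observer, that is, an image
under $G$ of a lift of $W_R=\{x\mid x_1>|x_0|,\ x_n>0\}$, in ambient
coordinates. We write $\lambda_W(s)$ for its boosts, $\theta_W$ for the
reflection about its edge, and $W'=\theta_WW$ for the opposite wedge. Wedges
$W_1,W_2$ are spacelike separated if $W_1\subset W_2'$. A {\em stable system} is
given by the following data, taken from \cite{BS}.

\begin{enumerate}
\item[(i)] A nontrivial continuous unitary representation $U$ of $G$ on a
separable Hilbert space $\Hs$. We put $\alpha_\lambda=\Ad U(\lambda)$.
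\item[(ii)] An isotonous family of von Neumann algebras $\As(W)$ on $\Hs$, which
together generate the global algebra.
\item[(iii)] Covariance: $\alpha_\lambda(\As(W))=\As(\lambda W)$.
\item[(iv)] A unit vector $\Omega$, cyclic for the global algebra, whose state
$\omega$ is passive \cite{PW}, weakly mixing and noncentral for each geodesic
and each uniformly accelerated observer.
\end{enumerate}
The consequences drawn in \cite[Section 2]{BS} are these.
\begin{enumerate}
\item[(A)] The $U(G)$--invariant vectors are the multiples of $\Omega$, and the
generator $H=M_{0n}$ of the global time evolution is positive.
\item[(B)] $\Omega$ is cyclic and separating for $\As(W)$, with modular group
$U(\lambda_W(-2\pi t))$.
\item[(C)] The modular conjugation satisfies
$J_WU(\lambda)J_W=U(\theta_W\lambda\theta_W)$, and weak locality holds:
$\omega(AB)=\omega(BA)$ for $A\in\As(W)$, $B\in\As(W')$.
\end{enumerate}
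Their derivation does not use the periodicity of time. Conversely, (A)--(C)
imply (iv), since ground states and KMS states are passive. We use (iv) only in
this form, so (A)--(C) may be read as the definition of stability. The system is
{\em local} if $\As(W')\subset\As(W)'$.

Nothing in (i)--(iv) requires the energy to be located anywhere. We shall ask
that two observers whose laboratories together cover all of space can account
for the dynamics.

\begin{enumerate}
\item[(v)] {\em Additivity of the energy.} There are wedges $W_1,W_2$ with
$W_2'\subset W_1$ and, for small $|t|$, unitaries $V_j(t)\in\As(W_j)$ such that
\begin{equation}
e^{itH}=V_1(t)V_2(t)\,,\qquad V_1(t)\to1\ \mbox{ strongly as }t\to0\,.
\end{equation}
\end{enumerate}
One pair of wedges suffices, and their overlap may be arbitrarily large. The
unitaries are not required to commute with any observable. Condition (v) holds
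if $H=H_1+H_2$, in the sense that $H_j$ is self--adjoint and affiliated with
$\As(W_j)$ and $H_1$ is the closure of $H-H_2$. Indeed, by the Trotter formula
$e^{-itH}e^{itH_1}$ then lies, for small $|t|$, in the algebra of a wedge
slightly larger than $W_2$.

Under (i)--(v) we shall prove that the observables which commute with everything
at spacelike distance form a nontrivial local net, and that this net generates
the dynamics (Theorem \ref{subnet}). The system is local exactly when a single
pair of spacelike separated algebras is $C^*$--independent (Theorem
\ref{independence}). Our main result, Theorem \ref{klein}, is that a stable
system satisfies (v) if and only if it has the form
\begin{equation}\label{form}
\As(W)=(\Fs(W)\,\overline\otimes\,\Bs)^K\,.
\end{equation}
Here $\Fs$ is a local theory with the distal split property and compact gauge
group $K$, and $\Bs$ is a fixed algebra on which $K$ acts ergodically. Thus any
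failure of commutativity is due to constant Klein factors. No nuclearity
condition and no pointlike fields are assumed.

Earlier results in this direction start from other premises. Araki \cite{Ar} and
Dr\"uhl, Haag and Roberts \cite{DrHR} reduce prescribed abnormal or
para--commutation relations to normal ones. In \cite{BS05} commutativity is
deduced from the existence of completely uncorrelated states. The theory of
nonlocal extensions \cite{LR,DG} presupposes a relatively local subnet, together
with finite index or discreteness, and the classification of extensions by gauge
groups in \cite{CDR,CC} concerns nets which are already local or graded local.
Here the subnet, the discreteness and the commutation relations are all derived.

We shall use the following description of wedges \cite{Re}. Intersection with
the conformal boundary identifies them with the diamonds of the cylinder
$\RR\times S^{n-2}$, preserving inclusions, complements and the action of $G$.
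For this reason our results are also statements about conformal theories. The
cylinder contains Minkowski space of dimension $n-1\geq3$, and $G$ contains its
translations, Lorentz transformations and dilations. The letter $\Os$ denotes a
double cone of this Minkowski space and also the corresponding wedge. Its
complement $\Os'$ is always the opposite {\em wedge}. Any wedge inside a double
cone is a double cone. We put
\begin{equation}
D_r=\{x\mid |x_0|+|\vec x|<r\}
\end{equation}
and say that $\Os$ {\em lies between $r$ and $R$} if $\Os\subset D_R\cap D_r'$.
The reflection $\theta_{W_R}$ reverses the Minkowski coordinates $x_0,x_1$ and so
preserves each $D_r$.

\section{Separating two laboratories}\label{separating}

By a {\em net} $\Ns$ we mean any isotonous, covariant family of von Neumann
algebras on $\Hs$, indexed by wedges. The closure $\Hs_\Ns$ of $\Ns(W)\Omega$ does
not depend on $W$ (Lemma \ref{RS}). The dual net is $\Ns^\sharp(W)=\Ns(W')'$, and
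$\Ns^{\sharp\sharp}=\Ns$. Property (C) and covariance give
\begin{equation}\label{J}
J_W\As(W_1)J_W=\As^\sharp(\theta_WW_1)\,.
\end{equation}
For $\lambda\in G$ and $r<R$ consider the linear space
\begin{equation}
\Ts_\Ns(\lambda;r,R)=\Ns(D_R)\cap U(\lambda)\,\Ns(D_r')\,.
\end{equation}
It increases with $R$ and decreases with $r$. Its elements $X$ satisfy
\begin{equation}\label{trunc}
XA=\alpha_\lambda(A)X\,,\quad XB=BX\,,\qquad
A\in\Ns^\sharp(D_r)\,,\ B\in\Ns^\sharp(D_R')\,.
\end{equation}
We say that $\Ns$ has {\em local dynamics} if there is an $L>1$ such that, for all
$\lambda$ near the identity, $\Ts_\Ns(\lambda;1,L)$ contains a unitary $V$ with
$\omega(V)\neq0$. By dilation the same then holds for $\Ts_\Ns(\lambda;r,Lr)$, with
a neighborhood of the identity depending on $r$.

\begin{lemma}\label{LD}
Given (i)--(v), the nets $\As$ and $\As^\sharp$ have local dynamics.
\end{lemma}

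\begin{proof}
Move $W_1$ onto a double cone. Then $W_2'$ is a double cone, which after a
translation contains the origin. So there are $r<R$ and a nontrivial
one--parameter subgroup $\gamma$ such that $\Ts_\As(\gamma(t);r,R)$ contains
unitaries tending to $1$ as $t\to0$. The same holds, with radii $r/2,2R$, for the
conjugates of $\gamma$ by elements near the identity. Since $\fg$ is simple, one
can choose such conjugates $\gamma_1,\dots,\gamma_m$ whose generators form a basis.
The products $\gamma_1(t_1)\cdots\gamma_m(t_m)$ with small $t_i$ fill a neighborhood
of the identity. The corresponding products of unitaries are strongly close to
$1$. They lie in the spaces with radii $r/4,2R$, because
$U(\lambda)X\,U(\mu)X'=U(\lambda\mu)\,\alpha_\mu^{-1}(X)X'$. This proves the claim
for $\As$. Conjugation by $J_{W_R}$ proves it for $\As^\sharp$.
\end{proof}

Let $\Ns$ be any net with local dynamics. Fix a dilation $\delta:x\mapsto ax$,
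with $a<1$ so close to $1$ that the definition applies to $\delta$. For $R\geq Lr$
put
\begin{equation}
\Ms(r,R)=\Ns^\sharp(D_r)\vee\Ns^\sharp(D_R')\,.
\end{equation}
By (\ref{trunc}) there is a normal endomorphism $\sigma$ of $\Ms(r,R)$, with range
$\Ms(ar,R)$, which acts as $\alpha_\delta$ on the first algebra and fixes the second.
It is implemented by a unitary of $\Ns(D_R)$ and is compatible with changes of
$r$ and $R$. Its powers shrink the inner laboratory to a point while leaving the
outer one alone. If $\Os$ lies between $r$ and $R$, then
\begin{equation}\label{between}
\Ns(\Os)\ \mbox{ and }\ \Ns(\delta^k\Os)\ \mbox{ commute with }\ \sigma^k(\Ms(r,R))\,,
\qquad k\geq0\,.
\end{equation}

The next result is our main tool. The idea of extracting a normal limit state
from the possibility of moving one region relative to another is due to
Morinelli, Tanimoto and Weiner \cite{MTW}, who treated local chiral nets by
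analytic continuation. That method is not available for noncommuting algebras.
We average over the Lorentz group instead, much as local charges are averaged
over time in \cite{Req}.

\begin{prop}\label{limit}
Assume (A), and let $\Ns$ have local dynamics. Then $\omega\circ\sigma^k$ converges in
norm to a normal, $\sigma$--invariant state $\varphi$ on $\Ms(r,R)$. If $R\geq4Lr$
and $Y\in\Ms(r,R)$ satisfies $\varphi(Y^*Y)=0$, then $Y\Omega=0$.
\end{prop}

\begin{proof}
Let $V\in\Ts_\Ns(\delta;1,L)$ be unitary with $c=\omega(V)\neq0$. By Lemma \ref{gap}
there are Lorentz transformations $\Lambda_0,\Lambda_1,\Lambda_2$ such that the mean
of the $U(\Lambda_i)$ has norm $q<1$ on $\Omega^\perp$. Choose $\kappa>1$ with
$\Lambda_i^{\pm1}D_1\subset D_\kappa$. Lorentz transformations commute with $\delta$.
Hence
\[
\alpha_\Lambda(V)\in\Ts_\Ns(\delta;\kappa^{-j},\kappa^jL)
\]
for each product $\Lambda$ of $j$ factors $\Lambda_i$. Average over these $3^j$
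products, divide by $c$, and dilate. Whenever $R/r\geq L\kappa^{2j}$, this yields an
$X\in\Ts_\Ns(\delta;r,R)$ with
\[
\|X\Omega-\Omega\|\leq q^j/|c|\,,\qquad\|X^*\Omega-\Omega\|\leq q^j/|c|\,.
\]
By (\ref{trunc}), $XY=\sigma(Y)X$ for all $Y\in\Ms(r,R)$, so that
\[
\omega(\sigma(Y))-\omega(Y)=\langle\Omega,\sigma(Y)(\Omega-X\Omega)\rangle
+\langle X^*\Omega-\Omega,Y\Omega\rangle\,.
\]
Thus $\omega\circ\sigma-\omega$ has norm at most $C(r/R)^\eta$ on $\Ms(r,R)$, with
constants $C,\eta>0$. Replacing $r$ by $a^kr$ gives
$\|\omega\circ\sigma^{k+1}-\omega\circ\sigma^k\|\leq Ca^{k\eta}$, and the first assertion
follows.

For the second, put $\Ms_1=\Ms(2r,R/2)$. Call $Y\in\Ms_1$ null if
$\varphi(Y^*Y)=\lim\|\sigma^k(Y)\Omega\|^2=0$. For null $Y$ one has
\begin{equation}\label{null}
\sigma^k(Y)\,\xi\to0\,,\qquad\sigma^k(Y)\,U(\delta^k)\xi\to0\,,\qquad\xi\in\Hs_\Ns\,.
\end{equation}
Indeed, this follows from (\ref{between}) on the dense set $\Ns(\Os)\Omega$, where
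$\Os$ lies between $2r$ and $R/2$.

Let $Y\in\Ms(r,R)$ be null and let $u$ be a small Minkowski time translation.
Choose a unitary $V\in\Ts_\Ns(u;2r,R/2)$ and put
$V'=U(u)V^*\in\Ns(uD_{2r}')$. Then $V$ translates only the inner laboratory and $V'$
only the outer one. With $Y_1=VYV^*$ we have $\alpha_u(Y)=V'Y_1V'^*$ and
\[
\sigma^k(Y_1)=\alpha_\delta^k(V)\,\sigma^k(Y)\,\alpha_\delta^k(V)^*\,,\qquad
\sigma^k(\alpha_u(Y))=V'\sigma^k(Y_1)V'^*\,.
\]
Both identities need only be checked for $Y$ in one of the two generating
algebras, where they follow from (\ref{trunc}) and
$uD_r\subset D_{3r/2}\subset uD_{2r}$. By (\ref{null}), $Y_1$ is null, and then so is
$\alpha_u(Y)$.

Hence $YU(u)^*p=0$ for small $u$, where $p$ is the support of $\varphi$ in $\Ms_1$. The
spectrum condition extends this to all time translations. Averaging over them
gives $YP_\Omega p=0$, where $P_\Omega$ projects onto $\CC\Omega$. If $p\Omega$ were zero,
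$p$ would vanish on $\Hs_\Ns$ by (\ref{between}). Since $\sigma$ is implemented by a
unitary preserving $\Hs_\Ns$, we would get $\sigma^k(p)\Omega=0$, contradicting
$\varphi(p)=1$. So $Y\Omega=0$.
\end{proof}

\section{The local subnet}\label{local}

The observables which respect Einstein causality form the net
\begin{equation}
\Zs(W)=\As(W)\cap\As(W')'\,.
\end{equation}
Let $e$ be the projection onto $\Hs_\Zs$. As $\Zs(W)$ is invariant under the modular
group, Takesaki's theorem \cite{Ta} provides a faithful normal conditional
expectation $E_W:\As(W)\to\Zs(W)$ with $E_W(A)e=eAe$. In particular,
\begin{equation}\label{criterion}
A\in\As(W)\,,\ A\Omega\in\Hs_\Zs\quad\Longrightarrow\quad A\in\Zs(W)\,.
\end{equation}
By (\ref{J}), $J_W\Zs(W)J_W=\Zs(W')$. So on $\Hs_\Zs$ the algebras $\Zs(W)$ and $\Zs(W')$
are each other's commutants. The modular group is ergodic, so $\As(W)$ is a type
III$_1$ factor, and $\Zs(W)$ is either such a factor or trivial \cite{Lo}. Without
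(v) it can be trivial (Appendix \ref{examples}).

We apply Section \ref{separating} to $\Ns=\As^\sharp$, so that
$\Ms(r,R)=\As(D_r)\vee\As(D_R')$. By (\ref{between}), $\Omega$ is separating for this
algebra, and $\varphi$ is therefore faithful if $R\geq4Lr$. It turns out that random
operations in the small laboratory erase the entire nonlocal part of an
observable in the other one.

\begin{prop}\label{average}
Assume (i)--(v). Let $R\geq4Lr$ and $X\in\As(D_R')$. Then $E_{D_R'}(X)$ belongs to the
weakly closed convex hull $\Ks$ of the operators $vXv^*$, where $v\in\As(D_r)$ is
unitary.
\end{prop}

\begin{proof}
Let $Y\in\Ms(r,R)$ be fixed by $\sigma$. If $\Os$ lies between $r$ and $R$ and
$\xi=N\Omega$ with $N\in\As^\sharp(\Os)$, then (\ref{between}) and Lemma \ref{gap} give
\[
\langle U(\delta^k)\xi,YU(\delta^k)\xi\rangle
=\langle U(\delta^k)N^*N\Omega,Y\Omega\rangle\to\|\xi\|^2\omega(Y)\,.
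\]
By density this limit formula holds for all $\xi$. The choice $\xi=v^*\Omega$ shows
\begin{equation}\label{inv}
\varphi(vYv^*)=\omega(Y)=\varphi(Y)\,.
\end{equation}

The set $\Ks$ is weakly compact and invariant under $\sigma$ and all $\Ad v$. It has a
unique element $X_0$ minimizing the Hilbert norm $\varphi(X_0^*X_0)^{1/2}$. As $\sigma$
preserves this norm, $\sigma(X_0)=X_0$. Then (\ref{inv}), with $Y=X_0^*X_0$, shows that
$vX_0v^*$ is also a minimizer. So $X_0$ commutes with $\As(D_r)$.

Let $\Os_1$ lie between $ar$ and $r$. Since $X_0\in\Ms(ar,R)$, it commutes with
$\As^\sharp(\Os_1)$ as well as with $\As(\Os_1)$. Hence $X_0\in\Zs(\Os_1')$ and
$X_0\Omega\in\Hs_\Zs$. Any $Z\in\Zs(D_R')$ commutes with the unitaries $v$, so by
(\ref{inv}) the functional $\varphi(Z\,\cdot\,)$ is constant on $\Ks$. Thus
$\omega(ZX_0)=\omega(ZX)$, which means $X_0\Omega=eX\Omega$. Since $\Omega$ is separating
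for $\Ms(r,R)$, we conclude that $X_0=E_{D_R'}(X)$.
\end{proof}

\begin{theorem}\label{subnet}
Assume (i)--(v). Then the local net $\Zs$ has local dynamics. In particular, the
algebras $\Zs(W)$ are type {\rm III}$_1$ factors and $U(G)\subset\bigvee_W\Zs(W)$.
\end{theorem}

\begin{proof}
For $\lambda$ near the identity let $V\in\Ts_\As(\lambda;1,L)$ be unitary with
$\omega(V)\neq0$, and put $X=U(\lambda)^*V\in\As(D_1')$. For unitary
$v\in\As(D_{1/(4L)})$ one has
\[
U(\lambda)\,vXv^*=\alpha_\lambda(v)\,Vv^*\in\As(D_L)\,.
\]
By Proposition \ref{average}, $Y=U(\lambda)E_{D_1'}(X)$ lies in $\As(D_L)$, and by
(\ref{criterion}) it lies in $\Zs(D_L)$. Thus $Y\in\Ts_\Zs(\lambda;1,L)$ and
$\omega(Y)=\omega(V)\neq0$.

It remains to replace $Y$ by a unitary. The partial isometry $w$ in its polar
decomposition also belongs to $\Ts_\Zs(\lambda;1,L)$, and $w^*w$, $ww^*$ lie in
$\Zs(D_L)\cap\Zs(D_{1/2}')$. Lemma \ref{propB}, applied on $\Hs_\Zs$, gives isometries
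$w_1,w_2\in\Zs(D_{2L})\cap\Zs(D_{1/4}')$ with these range projections. (The relative
commutant needed there contains $\Zs(\Os)$ for $\Os$ between $L$ and $2L$.) Then
$V_0=w_2^*ww_1$ is a unitary in $\Ts_\Zs(\lambda;1/8,2L)$. Consequently this space
equals $V_0\,(\Zs(D_{2L})\cap\Zs(D_{1/8}'))$ and is spanned by unitaries. As it contains
$Y$, one of them has nonzero vacuum expectation value.

So $U(\lambda)$ is a product of two unitaries of the net $\Zs$ for all $\lambda$ near the
identity. Since $U$ is nontrivial, so is $\Zs$.
\end{proof}

This also yields a local net on bounded regions $\Us$ of AdS, namely
$\Zs_0(\Us)=\bigcap_{W\supset\Us}\Zs(W)e$. It contains $eAe$ for every $A$ in
$\bigcap_{W\supset\Us}\As(W)$. So $\Omega$ is cyclic in $\Hs_\Zs$ for $\Zs_0(\Us)$ whenever it
is cyclic in $\Hs$ for the latter algebra. For theories satisfying (v) which have
enough observables in bounded regions, this answers the question of \cite{BS}
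about local nets in all dimensions $n\geq4$.

\section{Charged operators and their statistics}\label{charged}

We assume (i)--(v) throughout this section. Our aim is to show that $\As$ is
generated by $\Zs$ and by operators carrying superselection charges of finite Bose
statistics.

\subsection{Decomposition into sectors}

Put $\Rs=\Zs^\sharp$. Then $\Rs(W)=J_W\Zs(W)'J_W$ is the Jones basic extension of
$\Zs(W)\subset\As(W)$, and $e$ is the Jones projection. We now apply Section
\ref{separating} to $\Ns=\Zs$. As in \cite{DHR,Fr}, the charge will be removed to a
distant place. What matters is that the limit is normal.

\begin{lemma}\label{expectation}
There are mutually compatible, faithful normal conditional expectations
$\Phi:\Rs(D_R')\to\Zs(D_R')$, $R>0$. The state $\chi=\omega\circ\Phi$ satisfies
$\chi\circ\alpha_\lambda=\chi$ on $\Rs(D_R')$ for $\lambda$ in a neighborhood of the identity
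depending only on $R$.
\end{lemma}

\begin{proof}
As $\Rs(D_1)$ is a type III factor, it contains a $\Gamma$ with $\Gamma^*\Gamma=e$ and
$\Gamma\Gamma^*=1$. Put $\Gamma_k=\alpha_\delta^k(\Gamma)$ and $r=R/(4L)$, and fix $j$ with
$a^j\leq r$. For $Y\in\Rs(D_R')$ and $Z_1,Z_2\in\Zs(D_R')$, Proposition \ref{limit} gives
\[
\lim_k\,\langle Z_1\Omega,\Gamma_k^*Y\Gamma_kZ_2\Omega\rangle
=\varphi(Z_1^*\Gamma_j^*Y\Gamma_jZ_2)\,.
\]
So the weak limit $\Phi(Y)=\lim\Gamma_k^*Y\Gamma_k$ exists. It defines a normal, unital,
completely positive map into the operators on $\Hs_\Zs$, extended by zero to $\Hs$.
This map is a bimodule map over $\Zs(D_R')$.

If $\Phi(Y^*Y)=0$, then $Y\Gamma_j\Omega=0$ by Proposition \ref{limit}. By
(\ref{between}), $Y\Gamma_j$ vanishes on $\Hs_\Zs$, so $Y=0$. Thus $\Phi$ is faithful.

To locate its range, put, for $\lambda$ near the identity,
\[
\Phi_\lambda(Y)=\alpha_\lambda\Phi\alpha_\lambda^{-1}(Y)
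=\lim_k\alpha_\lambda(\Gamma_k)^*\,Y\,\alpha_\lambda(\Gamma_k)\,.
\]
Normality of $\Phi$ on $\Rs(D_{R/2}')$ implies that $\Phi_\lambda(Y)\to\Phi(Y)$ strongly as
$\lambda\to1$. Let $u$ be a spatial translation of length $r/2$. Then
$T=\Phi_u(Y)-\Phi(Y)$ lies in $\Ms(r,R)$, and
\[
\sigma^k(T)=\Phi_{u_k}(Y)-\Phi(Y)\,,\qquad u_k=\delta^ku\delta^{-k}\to1\,.
\]
So $\varphi(T^*T)=0$, and as before $T=Te=0$. For large $k$ the operators
$\alpha_u(\Gamma_k)$ commute with $\Zs(D_{r/4})$. Therefore $\Phi(Y)=\Phi_u(Y)$ commutes with
$\Zs(D_{r/4})$.

For $\lambda$ near the identity choose a unitary $V\in\Ts_\Zs(\lambda;r/(4L),r/4)$. It
commutes with $Y$ and $\Phi(Y)$, and $V\Gamma_kV^*=\alpha_\lambda(\Gamma_k)$ for large $k$.
Hence
\[
\Phi_\lambda(Y)=V\Phi(Y)V^*=\Phi(Y)\,,
\]
which proves the invariance of $\chi$. The boosts of $D_R$ preserve $\Rs(D_R')$, so by
iteration $\Phi$ commutes with all of them. It follows that $\Phi(Y)$ commutes with
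all boosted copies of $\Zs(D_{r/4})$. These generate $\Zs(D_R)$ by Lemma \ref{RS}. Thus
$\Phi(Y)\in\Zs(D_R')e$, which we identify with $\Zs(D_R')$.
\end{proof}

We shall use the following results of Izumi, Longo and Popa
\cite[Lemmas 2.5--2.7, Proposition 2.8, Theorem 3.3]{ILP}. Let $N\subset M$ be
infinite factors with separable preduals and a faithful normal conditional
expectation, with Jones projection $e$ and basic extension $M_1$. Suppose that
there is also a faithful normal conditional expectation of $M_1$ onto $N$.
\begin{enumerate}
\item[(I)] $N'\cap M_1$ is a direct sum of type I factors.
\item[(II)] Suppose in addition that $N'\cap M=\CC1$. If $\Gamma\in M_1$, $\Gamma^*\Gamma=e$
and $\Gamma\Gamma^*$ is minimal in $N'\cap M_1$, then $\rho(x)e=\Gamma^*x\Gamma$ defines an
irreducible endomorphism of $N$ of finite index. The sectors so obtained are
closed under conjugation. The spaces
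$\{\psi\in M\mid\psi x=\rho(x)\psi,\ x\in N\}$ are nonzero. The operators
$\psi_1^*e\psi_2$, with $\psi_1,\psi_2$ in one such space, span a weakly dense subspace of
$N'\cap M_1$.
\end{enumerate}
The next proof adapts the argument of Guido and Longo \cite{GL} for the equality
of local and global intertwiners.

\begin{prop}\label{global}
The algebra $\Cs=\Zs(W)'\cap\Zs(W')'$ commutes with $U(G)$, and hence with the whole
net $\Zs$. Moreover, $\Zs(W)'\cap\As(W)=\CC1$.
\end{prop}

\begin{proof}
Take $W=D_1'$. By (I), $\Cs$ is a direct sum of type I factors. The boosts of $W$
preserve each summand and the faithful normal state $\chi$. On each summand they are
thus implemented by a unitary group commuting with an injective density matrix. So
the operators $C\in\Cs$ with $\alpha_{\lambda_W(s)}(C)=e^{i\nu s}C$, for some real $\nu$, are
total in $\Cs$.

The boost generator has eigenvalues $0,\pm1$ on $\fg$, and the eigenspaces $\fg_{\pm1}$
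generate $\fg$. For small $x\in\fg_{\pm1}$ and $0<t\leq1$ put
\[
T_t=\alpha_{\exp tx}(C)-C\in\Rs(D_{1/2}')\,.
\]
A small boost rescales $t$ and multiplies $T_t$ by a phase. By Lemma
\ref{expectation}, $\chi(T_t^*T_t)$ is locally constant in $t$. It tends to zero as
$t\to0$, so $T_1=0$. Hence $C$ commutes with $U(G)$. Finally, an element of
$\Zs(W)'\cap\As(W)\subset\Cs$ maps $\Omega$ to an invariant vector and so is a scalar.
\end{proof}

\subsection{Localized endomorphisms}

Let $\fA$ and $\fZ$ be the unions of the algebras $\As(\Os)$ and $\Zs(\Os)$ over all double
cones. The expectations $E_\Os$ combine to a map $E:\fA\to\fZ$. Let $\Gamma\in\Rs(\Os)$,
with $\Gamma^*\Gamma=e$ and $\Gamma\Gamma^*$ minimal in $\Cs$. Since $e\Rs(W)e=\Zs(W)e$ and
$\Gamma\Gamma^*$ commutes with $\fZ$, the formula
\begin{equation}
\rho(Z)e=\Gamma^*Z\Gamma\,,\qquad Z\in\fZ\,,
\end{equation}
defines an endomorphism of $\fZ$. Let $\Delta_0(\Os)$ be the set of these endomorphisms.
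Let $\Delta(\Os)$ be its closure under composition and under the formation of subobjects
and finite direct sums with isometries from $\Zs(\Os)$, and put
$\Delta=\bigcup_\Os\Delta(\Os)$. Each $\rho\in\Delta(\Os)$ restricts to a normal endomorphism of
$\Zs(\Os_1)$ if $\Os_1\supset\Os$, and to the identity if $\Os_1\subset\Os'$.

For $\Os\subset D_r$, $\lambda$ near the identity and unitary $V\in\Ts_\Zs(\lambda;r,Lr)$, set
$z_\rho(\lambda)=\rho(V)V^*$. This unitary is independent of $V$ and strongly continuous in
$\lambda$. Moreover,
\begin{equation}\label{cocycle}
z_\rho(\lambda)\in\Zs(\Os_1)\ \mbox{ if }\Os_1\supset\Os\cup\lambda\Os\,,\qquad
\Ad z_\rho(\lambda)^*\circ\rho\in\Delta(\lambda\Os)\,.
\end{equation}
For $\rho\in\Delta_0(\Os)$ these facts follow from
$z_\rho(\lambda)e=\Gamma^*\alpha_\lambda(\Gamma)$. They pass to $\Delta(\Os)$ by the formulas
$z_{\rho_1\rho_2}=\rho_1(z_{\rho_2})z_{\rho_1}$ and
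$z_{w^*\rho(\cdot)w}(\lambda)=w^*z_\rho(\lambda)\alpha_\lambda(w)$, and the analogous one for
direct sums.

\begin{lemma}\label{intertwiner}
Let $\rho_1,\rho_2\in\Delta(\Os)$, and let $T\in\fA$ satisfy $T\rho_1(Z)=\rho_2(Z)T$ for all
$Z\in\fZ$. Then $T\in\As(\Os)$. If $T\in\fZ$, then $T\in\Zs(\Os)$.
\end{lemma}

\begin{proof}
Choose $r$ with $\Os\subset D_r$ and $T\in\As(D_r)$. For small boosts $\lambda=\lambda_\Os(s)$,
\begin{equation}\label{boost}
\alpha_\lambda(T)=VTV^*=z_{\rho_2}(\lambda)^*\,T\,z_{\rho_1}(\lambda)\in\Zs(\Os)\,T\,\Zs(\Os)\,.
\end{equation}
By iteration, $\alpha_{\lambda_\Os(s)}(T)\in\As(D_r)$ for all $s$. So $T$ commutes with all
boosted copies of $\As^\sharp(D_r')$. By Lemma \ref{RS} these generate
$\As^\sharp(\Os')=\As(\Os)'$. The last claim follows from (\ref{criterion}).
\end{proof}

Write $(\rho_1,\rho_2)$ for the intertwiners in $\fZ$. Every $\rho\in\Delta$ is unitarily
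equivalent to an element of $\Delta(\Os)$, for any $\Os$. On $\Delta_0$ the unitaries are given
by $\Gamma_1^*\Gamma_2$, where $\Gamma_1,\Gamma_2$ have the same range, and the lemma carries the
statement through the closure operations. Haag duality enters the construction of the
statistics operators in \cite{DHR} only through the localization of intertwiners,
which the lemma supplies. Since the boundary has dimension at least three, $\Delta$ is
therefore a symmetric tensor $C^*$--category with subobjects, direct sums and
irreducible unit. Endomorphisms localized in double cones with spacelike separated
closures commute, and their symmetry operator $\varepsilon(\rho_1,\rho_2)$ is $1$. The
charged operators form the spaces
\begin{equation}
\Ls_\rho=\{\psi\in\fA\mid\psi Z=\rho(Z)\psi\,,\ Z\in\fZ\}\,.
\end{equation}
By Proposition \ref{global} these are Hilbert spaces with inner product
$\psi_1^*\psi_2\in\CC1$. By the lemma, $\Ls_\rho\subset\As(\Os)$ for $\rho\in\Delta(\Os)$.

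\begin{prop}\label{bose}
For $\rho\in\Delta_0(\Os)$ the space $\Ls_\rho$ is nonzero, $\rho$ has a conjugate in
$\Delta_0(\Os)$, and its statistics parameter is positive. The products $Z\psi$, with
$Z\in\Zs(\Os)$, $\psi\in\Ls_\rho$ and $\rho\in\Delta(\Os)$, span a weakly dense $*$--subalgebra
of $\As(\Os)$.
\end{prop}

\begin{proof}
By (II) there is a nonzero $\psi\in\As(\Os)$ with $\psi Z=\rho(Z)\psi$ for $Z\in\Zs(\Os)$.
For any such $\psi$ the operator $\Gamma\psi$ lies in $\Cs$ and so commutes with $\fZ$. Hence
$e(\psi Z-\rho(Z)\psi)=0$ for all $Z\in\fZ$. As $\Omega$ is separating for $\fA$, we get
$\psi\in\Ls_\rho$. We normalize $\psi$ to be an isometry. Then $E(\psi\psi^*)\in(\rho,\rho)$ is a
strictly positive number.

Again by (II), there are $\bar\rho\in\Delta_0(\Os)$ and $S,\bar S\in\Zs(\Os)$ which, on
$\Zs(\Os)$, intertwine $\id$ with $\bar\rho\rho$ and $\rho\bar\rho$, respectively, and satisfy
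$\bar S^*\rho(S)=S^*\bar\rho(\bar S)=1$. By the first step,
$\bar\psi=\psi^*\bar S\in\Ls_{\bar\rho}$. So $E(\psi\psi^*)\bar S=E(\psi\bar\psi)$ is an
intertwiner on all of $\fZ$, and the same argument applies to $S$. Thus $\bar\rho$ is
conjugate to $\rho$ in $\Delta$. Consequently all objects of $\Delta(\Os)$ have conjugates in
$\Delta(\Os)$, and
\begin{equation}\label{adjoint}
\psi^*=S^*(\psi^*\bar S)\in S^*\Ls_{\bar\rho}\,,\qquad\psi\in\Ls_\rho\,.
\end{equation}
The span of the $Z\psi$ is therefore a $*$--algebra. It is invariant under the modular
group by (\ref{boost}). Its cyclic subspace contains the ranges of all $\psi_1^*e\psi_2$,
and so is $\Hs$ by (II). By Takesaki's theorem it is dense in $\As(\Os)$.

Finally, let a unitary $v\in\fZ$ transport $\rho\in\Delta_0(\Os)$ to a distant spacelike double
cone $\Os_1$. Multiplying $v$ on the left by a unitary of $\Zs(\Os_1)$, we may assume
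$\omega(v)\neq0$. One has $\varepsilon(\rho,\rho)=v^*\rho(v)$, and $E(\psi^*\,\cdot\,\psi)$ is a left
inverse of $\rho$. The statistics parameter is thus the number
$\beta=E(\psi^*v^*\psi)\,v$. Since $v\psi\in\As(\Os_1)$, weak locality gives
\[
\beta\,\omega(v^*)=\omega((v\psi)^*\psi)=\omega(\psi(v\psi)^*)=E(\psi\psi^*)\,\omega(v^*)\,.
\]
Hence $\beta=E(\psi\psi^*)>0$.
\end{proof}

\section{Statistical independence and locality}\label{indep}

Two algebras are $C^*$--independent if any two states, one on each, have a common
extension to the $C^*$--algebra they generate. The extension may be correlated in any
manner. In the present setting this weak requirement removes all remaining
nonlocality.

\begin{theorem}\label{independence}
Assume (i)--(v). The following are equivalent.
\begin{enumerate}
\item[(1)] $\As(W')\subset\As(W)'$ for every wedge $W$.
\item[(2)] $\As(W_1)$ and $\As(W_2)$ are $C^*$--independent for all spacelike separated
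wedges $W_1,W_2$.
\item[(3)] They are $C^*$--independent for one such pair.
\end{enumerate}
\end{theorem}

\begin{proof}
A factor and its commutant are $C^*$--independent \cite{Ro}, so (1) implies (2), and
(2) implies (3).

Assume (3). By covariance and passage to subalgebras we may replace the wedges by
double cones $\Os_1,\Os_2$ with spacelike separated closures. Let $\rho_j\in\Delta(\Os_j)$ and
let $\psi_j\in\Ls_{\rho_j}$ be isometries. Choose isometries $s_0,s_1\in\Zs(\Os_1)$ with
$s_0s_0^*+s_1s_1^*=1$, and likewise $t_0,t_1\in\Zs(\Os_2)$. Then
\[
w_1=(s_0+s_1\psi_1)/\sqrt2\,,\qquad w_2=(t_0+t_1\psi_2)/\sqrt2
\]
are isometries. By (3), some state takes the value $1$ on both $w_1w_1^*$ and $w_2w_2^*$.
Its GNS vector $\Xi$ satisfies
\[
s_1^*\,\Xi=\psi_1s_0^*\,\Xi\,,\qquad t_1^*\,\Xi=\psi_2t_0^*\,\Xi\,.
\]
Put $\zeta=s_0^*t_0^*\,\Xi$. The $s_i$ commute with $\As(\Os_2)$ and the $t_i$ with $\As(\Os_1)$.
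Hence
\[
s_1^*t_0^*\,\Xi=\psi_1\zeta\,,\qquad s_0^*t_1^*\,\Xi=\psi_2\zeta\,,\qquad
\psi_1\psi_2\zeta=s_1^*t_1^*\,\Xi=\psi_2\psi_1\zeta\,.
\]
Since $\Xi\neq0$, these equations show that $\zeta\neq0$. The commutator $[\psi_1,\psi_2]$
annihilates $\zeta$. But it belongs to $\Ls_{\rho_1\rho_2}$ and so is a multiple of an isometry.
It therefore vanishes. By Proposition \ref{bose}, $\As(\Os_1)$ and $\As(\Os_2)$ commute.

We finish with a version of Borchers' transitivity argument \cite{Bo60}. For
$X\in\As(\Os_1)$, $A\in\As(\Os_1')$ and $B\in\As(\Os_2)$, weak locality gives
\[
\omega(B[A,X])=\omega([X,B]A)=0\,.
\]
So $AX\Omega=XA\Omega$ for all $A\in\As(\Os_1')$. For $A_1\in\As(\Os_1')$ it follows that
$AXA_1\Omega=AA_1X\Omega=XAA_1\Omega$. Thus $[A,X]=0$, and covariance yields (1).
\end{proof}

\section{Klein transformations}\label{kleinsec}

Let $\Fs$ be a local stable system on $\Hs_\Fs$. A gauge group of $\Fs$ is a compact group
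$K$, continuously represented by unitaries which commute with $U_\Fs$, fix $\Omega$ and
preserve each $\Fs(W)$. Let $K$ also act ergodically on a von Neumann algebra $\Bs$ with
separable predual. The invariant state $\tau$ of $\Bs$ is a faithful trace \cite{HLS}. We
call the net (\ref{form}), acting on $(\Hs_\Fs\otimes L^2(\Bs,\tau))^K$ with representation
$U_\Fs\otimes1$ and vacuum $\Omega\otimes1$, a {\em Klein transform} of $\Fs$.

A Klein transform is again a stable system. Its vacuum is unique by ergodicity. Since
$\tau$ is a trace, weak locality holds, and the modular group and conjugation are the
restrictions of $U_\Fs(\lambda_W(-2\pi t))\otimes1$ and $J_W\otimes J_\tau$. The system is
nontrivial because, by \cite{HLS}, $K$ cannot act ergodically on the type III factor
$\Fs(W)$. We say that $\Fs$ has the {\em distal split property} if at least one inclusion
$\Fs(W_1)\subset\Fs(W_2)$, $W_1\subset W_2$, admits an intermediate type I factor.

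\begin{theorem}\label{klein}
Let $n\geq4$ and let $\As$ satisfy (i)--(iv). Then (v) holds if and only if $\As$ is
unitarily equivalent to a Klein transform of a local stable system $\Fs$ with the distal
split property. In that case one can arrange that $\Zs(W)=\Fs(W)^K$, and the unitaries
in (v) can be chosen in $\Zs$.
\end{theorem}

\begin{proof}
Suppose that $\As$ is such a transform. For suitable $r<R$ the inclusion
$\Fs(D_r)\subset\Fs(D_R)$ is split, and $\Omega$ is cyclic and separating for both algebras
and their relative commutant. The universal localizing map $\Psi$ of \cite{DL,BDL} is
then a normal, unital, $K$--equivariant embedding of $B(\Hs_\Fs)$ into $\Fs(D_R)$ which
fixes $\Fs(D_r)$. So $V_1(t)=\Psi(e^{itH})\in\Fs(D_R)^K$ implements the evolution on
$\Fs(D_{r/2})$ for small $|t|$. Locality and (B) imply wedge duality, whence
$V_1(t)^*e^{itH}\in\Fs(D_{r/2}')^K$. This proves (v), with factors in $\Fs^K$.

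Now assume (v). By Proposition \ref{bose}, the category $\Delta$ has conjugates and is
generated by objects with Bose statistics. The Doplicher--Roberts construction,
described in Appendix \ref{field}, gives a compact group $K$ and a local covariant net
$\Fs$ with $\Fs(\Os)^K=\Zs(\Os)$. Each $\rho\in\Delta(\Os)$ is induced by a Hilbert space
$H_\rho\subset\Fs(\Os)$, and $\rho\mapsto H_\rho$ identifies $\Delta$ with the category of
finite--dimensional unitary representations of $K$.

Let intertwiners act on the spaces $\Ls_\rho$ by left multiplication. Then
$\rho\mapsto\Ls_\rho$ is a $*$--functor into Hilbert spaces with the following properties.
One has $\Ls_\id=\CC$. Multiplication defines natural, associative and unital isometries
$\Ls_{\rho_1}\otimes\Ls_{\rho_2}\to\Ls_{\rho_1\rho_2}$. The adjoint of left multiplication by
$\psi\in\Ls_{\rho_1}$ is left multiplication by $\psi^*$, and hence commutes with
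multiplication on the right. These are the axioms of a weak unitary tensor functor. By
the theorem of Pinzari and Roberts \cite{PR}, in the form given by Neshveyev \cite{Ne},
every such functor is the spectral functor of an ergodic action. That is, there are an
ergodic $K$--algebra $\Bs$ and unitaries
\begin{equation}
\Ls_\rho\ni\psi\longmapsto\psi^\natural\in(H_\rho\otimes\Bs)^K
\end{equation}
which respect products and the action of intertwiners.

The assignment $Z\psi\mapsto Z\psi^\natural$ is multiplicative. It respects adjoints by
(\ref{adjoint}), since $\psi^*\bar S$ is determined by the inner products
$\langle\psi_1,\psi^*\bar S\rangle=\langle\psi\psi_1,\bar S\rangle$, and the same holds for
$\psi^{\natural*}\bar S$. It carries $\omega$ into $\omega\otimes\tau$, since on both sides the
expectation onto $\fZ$ acts on charged operators as the orthogonal projection onto
$(\id,\rho)$. For $\rho\in\Delta(\Os)$ and $Z\in\Zs(\Os)$, the $Z\psi$ are total in $\As(\Os)$ by
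Proposition \ref{bose}. The $Z\psi^\natural$ are total in $(\Fs(\Os)\,\overline\otimes\,\Bs)^K$, as
one sees by averaging elementary tensors over $K$. Hence
\[
Z\psi\,\Omega\longmapsto Z\psi^\natural\,(\Omega\otimes1)
\]
extends to a unitary which identifies these algebras for all double cones. Near the
identity, $G$ acts on both sides through the same unitaries $V\in\fZ$. So the unitary
intertwines $U$ with $U_\Fs\otimes1$, and (\ref{form}) holds for all wedges.

We next show that $\Fs$ is stable. Let $\mu_t$ be the modular group of $(\Fs(\Os),\Omega)$.
As $\tau$ is a trace, $\mu_t\otimes\id$ restricts to the modular group of the fixed point
algebra. By (B) it agrees there with $\alpha_{\lambda_\Os(-2\pi t)}\otimes\id$. For
$\rho\in\Delta_0(\Os)$ the space $(H_\rho\otimes\Bs)^K$ is nonzero, so its slices span the
irreducible $K$--module $H_\rho$. These modules and $\Zs(\Os)$ generate $\Fs(\Os)$. Thus
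$\mu_t=\alpha_{\lambda_\Os(-2\pi t)}$, which is (B) for $\Fs$. The two lightlike translation
groups normal to the edge of $W_R$ act on $\Fs(W_R)$ by endomorphisms for one sign of the
parameter, and they are rescaled by its modular group. By Wiesbrock's theorem \cite{Wi}
their generators are positive. So the Minkowski energy is positive, and so is $H$, which
is the mean of two of its conjugates. The vacuum is unique by Appendix \ref{field}.
Property (C) follows from locality and Borchers' theorem \cite{Bo92}, as for any local
conformal net \cite{BGL}.

Finally, the unitaries of Theorem \ref{subnet} show that $\Fs=\Fs^\sharp$ has local
dynamics. Proposition \ref{limit} provides a faithful normal state $\varphi$ on
$\Fs(D_r)\vee\Fs(D_R')$ for large $R/r$. By Lemma \ref{gap} it is a product state. This
algebra is therefore naturally isomorphic to the tensor product, and the inclusion
$\Fs(D_r)\subset\Fs(D_R)$ is split \cite{DAL}.
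\end{proof}

\section{Conclusions and further remarks}

In AdS of dimension at least four, Einstein causality follows from three requirements
which do not mention commutators: stability of the vacuum, additivity of the energy,
and the possibility of preparing states independently in two laboratories. The first
two already fix the commutation relations up to constant Klein factors. The examples in
Appendix \ref{examples} show that such factors do occur, and that without additivity
the local subnet may be trivial.

The dimension has been used in two essential ways. The estimate behind Proposition
\ref{limit} needs boosts in two directions on the boundary, and the gauge group needs
permutation statistics. For $n=2,3$ braid statistics occurs, and nonlocal extensions of
the kind studied in \cite{LR} must be expected in place of (\ref{form}). We do not know
whether Theorem \ref{subnet} holds there. Nor does our argument cover massive theories
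in Minkowski space, where no dilations are available to make the estimates uniform in
the size of the laboratory.

\appendix

\section{Positive energy representations of the AdS group}\label{group}

Let $U$ satisfy (A). The generator of the Minkowski time translations is a limit of
positive multiples of conjugates of $H$, so the translations satisfy the spectrum
condition. By the Mautner phenomenon \cite{Mo}, a vector fixed by these time
translations, or by the boosts of a wedge, is fixed by $G$.

\begin{lemma}\label{gap}
$U(\delta^k)$ converges weakly to $P_\Omega$. Let $\Lambda_0=1$, and let $\Lambda_1,\Lambda_2$ be
nontrivial Lorentz boosts in two orthogonal directions. Then
$\frac13\sum_iU(\Lambda_i)$ has norm less than $1$ on $\Omega^\perp$.
\end{lemma}

\begin{proof}
The Minkowski energy has no kernel on $\Omega^\perp$ and is rescaled by $U(\delta)$. This gives
the first claim. If the second failed, there would be unit vectors $\xi_j\perp\Omega$ with
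$\|U(\Lambda_i)\xi_j-\xi_j\|\to0$. The distributions of the velocity $\vec p/p_0$ in these
vectors are probability measures on the closed unit ball. Any weak limit point is
invariant under $\Lambda_1$ and $\Lambda_2$. Under the powers of a boost, every velocity except
the repelling fixed point tends to the attracting one. So an invariant measure is
carried by the two fixed points. But $\Lambda_1$ and $\Lambda_2$ have no fixed point in common.
\end{proof}

\begin{lemma}\label{RS}
For any net $\Ns$, the closure of $\Ns(W)\Omega$ is independent of $W$. If $\Ns$ is one of
$\As,\As^\sharp,\Zs$ and $W_0\subset W$, then $\Ns(W)=\bigvee_s\Ns(\lambda_W(s)W_0)$.
\end{lemma}

\begin{proof}
Choose $W_1$ with $\lambda W_1\subset W$ for all $\lambda$ near the identity. If
$\xi\perp\Ns(W)\Omega$ and $N\in\Ns(W_1)$, then $\langle\xi,U(\lambda)N\Omega\rangle$ vanishes on an open
subset of $G$. By positivity of the energy, this set may be multiplied on the right by
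any conjugate of the time evolution. These conjugates generate $G$, so
$\xi\perp\Ns(\lambda W_1)\Omega$ for all $\lambda$. This proves the first claim. In the second, the
right--hand side is invariant under the modular group of $\Ns(W)$ and has the same cyclic
subspace. Equality follows from \cite{Ta}.
\end{proof}

The last lemma is due to Borchers \cite{Bo67}. We include the argument in the form needed
here.

\begin{lemma}\label{propB}
Let $\Ps\subset\Qs$ be von Neumann algebras with $\alpha_u(\Ps)\subset\Qs$ for small time
translations $u$. Let $\Omega$ be separating for $\Qs$ and cyclic for $\Ps'\cap\Qs$. Then every
nonzero projection $p\in\Ps$ is equivalent to $1$ in $\Qs$.
\end{lemma}

\begin{proof}
Let $f\in\Qs'$ project onto $(\Qs p\Omega)^\perp$. Then $fp$ vanishes on $(\Ps'\cap\Qs)\Omega$, so
$fp=0$. Moreover, $f$ commutes with $\alpha_u(p)$ for small $u$. For a group with positive
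generator these two facts imply $fU(u)p=0$ for all $u$ \cite[Theorem III.1]{Bo67}.
Averaging gives $f\Omega=0$, so $f=0$. Thus $p\Omega$ and $\Omega$ are both cyclic for $\Qs$. Their
supports $p$ and $1$ in $\Qs$ are therefore equivalent.
\end{proof}

\section{The field net}\label{field}

Apply the duality theorem and the cross product construction of Doplicher and Roberts
\cite{DR1,DR2,DR3} to the category $\Delta$ of Section \ref{charged}. One obtains a compact
group $K$ acting on a $*$--algebra $\fF\supset\fZ$, with the following properties.
\begin{itemize}
\item Each $\rho\in\Delta$ is induced by a finite--dimensional, $K$--stable Hilbert space
$H_\rho\subset\fF$ of isometries with support $1$.
\item The map $\rho\mapsto H_\rho$, with intertwiners acting by left multiplication, is a
tensor equivalence onto the representation category of $K$, and
$\varepsilon(\rho_1,\rho_2)f_1f_2=f_2f_1$ for $f_j\in H_{\rho_j}$.
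\item The products $Zf$ span $\fF$, and the mean $m$ over $K$ is a faithful conditional
expectation onto $\fZ$.
\end{itemize}
We check that this yields a covariant net on all wedges.

Pass to the GNS representation of $\omega\circ m$, with cyclic vector again denoted by
$\Omega$. The algebras $\Zs(\Os)$ act normally, because $Zf^*=f^*\rho(Z)$. The Hilbert space is
separable, because $\Delta$ has countably many sectors. Let $\Fs(\Os)$ be the weakly closed
span of the $Zf$ with $Z\in\Zs(\Os)$, $f\in H_\rho$, $\rho\in\Delta(\Os)$. By the analogue of
(\ref{adjoint}) this is a von Neumann algebra, and $\Fs(\Os)^K=\Zs(\Os)$ by Lemma
\ref{intertwiner}. It is generated by $\Zs(\Os)$ and the $H_\rho$ with $\rho\in\Delta_0(\Os)$. The
vector $\Omega$ is cyclic for it, since all sectors can be transported to $\Os$. Algebras of
double cones with spacelike separated closures commute, since there $\varepsilon=1$.

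Let $\Os\subset D_r$, and let $V\in\Ts_\Zs(\lambda;r,Lr)$ be unitary, with $\lambda$ near the
identity. Then $VfV^*=z_\rho(\lambda)^*f$ for $f\in H_\rho$, $\rho\in\Delta(\Os)$. By
(\ref{cocycle}), $\Ad V$ maps $\Fs(\Os)$ onto $\Fs(\lambda\Os)$. This map is independent of $V$,
continuous and locally multiplicative in $\lambda$, commutes with $K$, and preserves
$\omega\circ m$. So
\[
U_\Fs(\lambda)F\Omega=VFV^*\Omega\,,\qquad F\in\Fs(\Os)\,,
\]
defines a local representation, which extends to the universal covering of $G$. The
kernel of the covering is generated by a spatial rotation through $2\pi$. Rotations
$\lambda$ act on $H_\rho$, $\rho\in\Delta_0(D_r)$, through the cocycle $\Gamma^*\alpha_\lambda(\Gamma)$, which
is trivial at the angle $2\pi$. Hence $U_\Fs$ is a representation of $G$.

Iterating small steps, one finds that Poincar\'e transformations and dilations act
covariantly, and that the stabilizer of $\Os$, which is connected, preserves $\Fs(\Os)$. We
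may thus define
\[
\Fs(\lambda\Os)=U_\Fs(\lambda)\Fs(\Os)U_\Fs(\lambda)^*\,,\qquad\lambda\in G\,.
\]
Isotony follows by moving the larger wedge onto a double cone. For $r<R$, the wedges $D_r$
and $D_R'$ lie in a common wedge, which can also be moved onto a double cone. So their
algebras commute. Continuity of the dilations extends this to $R=r$, and $\Fs$ is local.

It remains to show that the vacuum is unique. By the mean ergodic theorem, the vectors
invariant under the boosts of $\Os$ are spanned by the $F\Omega$ with $F\in\Fs(\Os)$ boost
invariant. By the Mautner phenomenon and the separating property of $\Omega$, such an $F$ is
$G$--invariant. It then lies in every wedge algebra and so commutes with $\fZ$. Hence
$m(fF)\in(\id,\rho)$ for $f\in H_\rho$, and this vanishes if $\rho$ is irreducible and not
equivalent to $\id$. So $F\Omega$ lies in the closure of $\fZ\Omega$ and is a multiple of $\Omega$.

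\section{Examples}\label{examples}

Every local stable system on proper AdS satisfying the spectral condition (NC) of
\cite{BS} has the split property \cite[Section 4]{BS}. It therefore satisfies (v) by
Theorem \ref{klein}. This applies to finite multiplets of free Bose fields
\cite[Appendix D]{BS}.

Take two such fields $\phi_1,\phi_2$, with $K={\mathbb Z}_2\times{\mathbb Z}_2$ acting by sign
changes. Let $K$ act on $\Bs=M_2(\CC)$ by changing the signs of the Pauli matrices
$\sigma_1,\sigma_2$. The Klein transform is generated by $\phi_1\otimes\sigma_1$ and
$\phi_2\otimes\sigma_2$, which anticommute at spacelike distances. With three fields of equal
mass and $K={\rm SO}(3)$ one obtains the field $\sum_j\phi_j\otimes\sigma_j$, which neither
commutes nor anticommutes with itself at spacelike distances. Both systems satisfy
(i)--(v) and (NC). By Theorem \ref{independence}, no pair of their spacelike separated
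wedge algebras is $C^*$--independent. So the question raised in \cite[Section 3]{BS} has a
negative answer in general.

Finally, consider the scalar Fermi field of \cite{BS}, which satisfies (i)--(iv) and (NC).
We show that its local subnet is trivial, as is known for its Minkowski analogue
\cite{BS07}. Here $\As(W)$ is generated on antisymmetric Fock space by the operators
$\phi(h)=a^*(h)+a(h)$, with $h$ in a real subspace $\Ks(W)$ of the one--particle space whose
complex span is dense. An even element of $\Zs(W)$ commutes with $\phi(h)$ for
$h\in\Ks(W')$, by definition. It also commutes with $\phi(ih)$, because weak locality makes
$i\Ks(W')$ real orthogonal to $\Ks(W)$. By irreducibility it is a scalar. Hence $\Zs(W)$ has
dimension at most two, and by the alternative noted in Section \ref{local} it is trivial.
So (v) fails in this model and cannot be omitted from Theorem \ref{subnet}.

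\end{document}
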